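# Subforcings of Prikry forcing with P-points, and intermediate models of Radin forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Benhamou and Gitik that every nontrivial subforcing of Prikry forcing with P-point ultrafilters is again a Prikry forcing. The same method answers their question about Radin forcing. For a coherent sequence of any length, every intermediate model of the Magidor–Radin extension is generated by a closed subset of the generic club. This was known for $o(\kappa)<\kappa^+$. For Radin forcing with measure sequences, the corresponding statement is false.

## 1. Introduction

Gitik, Kanovei and Koepke [GKK] proved that every intermediate ZFC model of a Prikry extension by a normal measure is generated by a subsequence of the Prikry sequence. Benhamou and Gitik asked for two extensions [BG0, Questions 1 and 2 in the arXiv version].

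> **Question 1.** Is every set in a Radin extension equivalent to a subsequence of the Radin sequence?
>
> **Question 2.** Is every subforcing of the Prikry forcing with P-point ultrafilters equivalent to a Prikry forcing?

They conjectured a positive answer to Question 2. For non-normal ultrafilters, "Prikry forcing" means tree Prikry forcing.

### Previous results

For P-points, it was shown in [BG0] that $\kappa$ has cofinality $\omega$ in every nontrivial intermediate model. Koepke, Räsch and Schlicht [KRS] showed that trees of pairwise distinct normal measures give minimal extensions.

Some hypothesis on the ultrafilters is necessary. If $\kappa$ is strongly compact, then every $\kappa$-distributive forcing of size $\kappa$ is a projection of a tree Prikry forcing [BGH]. See [BTW, BGo] for recent results of this kind.

For Magidor–Radin forcing with a coherent sequence, Question 1 was answered positively in three stages:

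- for short sequences [BG0];
- when $o(\alpha)<\alpha$ at $\kappa$ and along the generic club [BG1];
- when $o(\alpha)<\alpha^+$ at $\kappa$ and along the generic club [BG2].

In all these cases $\kappa$ becomes singular. To my knowledge, these are the best previous results on the two questions.

### New results

**Theorem A.** *Let $\mathbb P$ be a tree Prikry forcing whose ultrafilters are $\kappa$-complete P-points on $\kappa$. Every atomless complete subalgebra of $\mathrm{RO}(\mathbb P)$ is isomorphic to $\mathrm{RO}(\mathbb Q)$ for a tree Prikry forcing $\mathbb Q$. The ultrafilters of $\mathbb Q$ are P-points, and each is a Rudin–Keisler image of an ultrafilter of $\mathbb P$.*

*If $G$ is $\mathbb P$-generic, then every transitive ZFC model $V\subsetneq M\subseteq V[G]$ is a generic extension of $V$ by such a $\mathbb Q$.*

This proves the conjecture. It contains the subforcing theorem of [GKK], because every nonprincipal Rudin–Keisler image of a normal measure is isomorphic to that measure.

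**Theorem B.** *Let $\vec U$ be any coherent sequence of normal measures with $o(\kappa)>0$. Let $C\subseteq\kappa$ be a generic club for its Magidor–Radin forcing. Then every transitive ZFC model $V\subseteq M\subseteq V[C]$ equals $V[D]$ for some $D\subseteq C$ that is closed in $\kappa$.*

There is no restriction on $o(\kappa)$. In particular, the theorem covers the extensions in which $\kappa$ remains regular or measurable.

**Proposition C.** *For Radin forcing with measure sequences derived from one elementary embedding, Question 1 has a negative answer, already with two measures. This holds whether "Radin sequence" means the generic club or the generic sequence of measure sequences.*

### Method

The starting point is the separation idea of [BG1, §§3.1 and 4.1]. There a name is represented, above each stem, by a ground-model function. Two such functions can be made either to agree or to have disjoint ranges. The intermediate model can then decode generic points without knowing which stem occurred.

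We apply this idea to a whole complete subalgebra $\mathbb B$ at once. The *state* of a stem is the set of elements of $\mathbb B$ forced by conditions with that stem. Our separation lemmas, 2.3 and 3.4, say that stems with the same state change state in the same way.

States generalize the limit sets of [BG1, §4.2], and our first-difference argument also comes from there. For the full Prikry algebra, the ultrafilter generated by the direct extensions is studied in [FH]. Lemma 2.3 is related to the fact that P-points on $\omega$ are discrete ultrafilters [Ba].

**Conventions.** We write $q\le p$ when $q$ is stronger, and identify conditions with their images in the Boolean completion. Every intermediate ZFC model of $V[G]$ has the form $V[G\cap\mathbb B]$ for a complete subalgebra $\mathbb B\in V$ [Je, Lemma 15.43].

## 2. Prikry forcing with P-points

### 2.1. The forcing

A *tree of ultrafilters* is a rooted tree $T$ of height $\omega$ with the following data. Each node $t$ has exactly $\kappa$ immediate successors, and $U_t$ is a nonprincipal $\kappa$-complete ultrafilter on the set $\mathrm{Succ}(t)$ of these successors. Up to isomorphism, this is the usual system $\langle U_a:a\in[\kappa]^{<\omega}\rangle$.

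Such an ultrafilter is a *P-point* if every function on its underlying set is, on some large set, either constant or ${<}\kappa$-to-one. A nonprincipal Rudin–Keisler image of a P-point is a P-point.

A condition of $\mathbb P(T)$ with stem $t$ is a subtree $S$ with root $t$ such that $S\cap\mathrm{Succ}(s)\in U_s$ for all $s\in S$. The order is inclusion. A condition $S$ is itself a tree of ultrafilters, and $\mathbb P(S)$ is the cone below $S$.

We use the following standard facts [Gi, §1.2; KRS].

- The intersection of fewer than $\kappa$ conditions with the same stem is a condition. In particular, $\mathbb P(T)$ is $\kappa^+$-c.c.
- (Prikry property.) For every node $t$ and every $b\in\mathrm{RO}(\mathbb P(T))$, some condition with stem $t$ lies below $b$ or below $-b$.
- A generic filter corresponds to a branch $\langle t_n:n<\omega\rangle$. It consists of the conditions that contain a tail of this branch.

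We also need a Mathias criterion (compare [Be]).

**Lemma 2.1.** *A branch $\langle t_n\rangle$ in an outer model is $V$-generic if and only if, for every $\langle A_t:t\in T\rangle\in V$ with $A_t\in U_t$, we have $t_{n+1}\in A_{t_n}$ for all large $n$.*

*Proof.* Necessity follows by density.

For sufficiency, let $\mathcal D\in V$ be dense and open. Give $t$ rank $0$ if some $S_t\in\mathcal D$ has stem $t$. Give $t$ rank at most $\rho$ if $U_t$-almost all its successors have rank below $\rho$. Almost all successors of an unranked node are unranked. An unranked node would therefore be the stem of a condition with no extension in $\mathcal D$. So every node has a rank.

Choose $A_t\in U_t$ so that:

- $A_t\subseteq S_s$ whenever $s$ has rank $0$ and $t\in S_s$;
- if $t$ has positive rank, all members of $A_t$ have smaller rank.

The first requirement involves only finitely many $s$. A branch that follows the sets $A_t$ from some point on later reaches a node $s$ of rank $0$, and then stays in $S_s$. ∎

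### 2.2. States

Fix a tree $T$ of P-points and an atomless complete subalgebra $\mathbb B$ of $\mathrm{RO}(\mathbb P(T))$. Below, $G$ is an arbitrary generic filter, $\langle t_n\rangle$ is its branch, and $H=G\cap\mathbb B$. Since $\mathbb B$ is atomless, $H\notin V$.

The *state* of $t$ is
$$\sigma_t=\{b\in\mathbb B: S\le b\text{ for some condition }S\text{ with stem }t\}.$$
It is an ultrafilter on $\mathbb B$, closed under meets of size less than $\kappa$. Put $\Sigma=\{\sigma_t:t\in T\}$, so that $|\Sigma|\le\kappa$.

**Lemma 2.2.**

1. *$b\in\sigma_t$ if and only if $\{s\in\mathrm{Succ}(t):b\in\sigma_s\}\in U_t$.*
2. *If $\langle b_t:t\in T\rangle\in V$ and $b_t\in\sigma_t$ for all $t$, then $b_{t_n}\in H$ for all large $n$.*
3. *$b\in H$ if and only if $b\in\sigma_{t_n}$ for all large $n$.*

*Proof.* (1) If $S\le b$ has stem $t$, then $b\in\sigma_s$ for every $s\in S$. For the converse, apply this to $-b$.

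(2) Choose $S_t\le b_t$ with stem $t$, and put
$$A_t=\mathrm{Succ}(t)\cap\bigcap\{S_s:t\in S_s\}.$$
The intersection is finite, so $A_t\in U_t$. Take $m$ such that $t_{n+1}\in A_{t_n}$ for all $n\ge m$. Then $S_{t_n}\in G$ for all $n\ge m$.

(3) Apply (2), letting $b_t$ be whichever of $b,-b$ lies in $\sigma_t$. ∎

Call $t$ *idle* if $\sigma_s=\sigma_t$ for $U_t$-almost all $s$, and *active* otherwise. For active $t$, let $W_t$ be the image of $U_t$ under $s\mapsto\sigma_s$.

If $W_t$ concentrated on a single state, that state would be $\sigma_t$ by Lemma 2.2(1). Hence $W_t$ is nonprincipal, and so it is a P-point on $\Sigma$.

**Lemma 2.3 (separation).** *Let $t,t'$ be active nodes, possibly equal, with $\sigma_t=\sigma_{t'}=\sigma$. Then $W_t=W_{t'}$. Moreover, there are $Y\in W_t$ and pairwise disjoint elements $a_\tau\in\tau$ for $\tau\in Y$.*

*Proof.* Choose $\langle b_\xi:\xi<\kappa\rangle$ in $\sigma$ so that every $\tau\in\Sigma\setminus\{\sigma\}$ omits some $b_\xi$. Let $d(\tau)$ be the least such $\xi$.

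The function $s\mapsto d(\sigma_s)$ is defined $U_t$-almost everywhere. By Lemma 2.2(1), it is not constant on any set in $U_t$. Since $U_t$ is a P-point, it is ${<}\kappa$-to-one on some $X\in U_t$. Choose $X'\in U_{t'}$ in the same way, and put
$$Y=\{\sigma_s:s\in X\cup X'\}\in W_t\cap W_{t'}.$$
Each set $Y_\xi=\{\tau\in Y:d(\tau)=\xi\}$ has size less than $\kappa$.

For distinct $\tau,\tau'\in Y_\xi$, choose $c_{\tau\tau'}\in\tau$ so that $c_{\tau'\tau}=-c_{\tau\tau'}$. For $\tau\in Y_\xi$, define
$$a_\tau=-b_\xi\ \wedge\bigwedge_{\eta<\xi}b_\eta\ \wedge\bigwedge_{\tau'\in Y_\xi\setminus\{\tau\}}c_{\tau\tau'}.$$
By $\kappa$-completeness, $a_\tau\in\tau$. These elements are pairwise disjoint.

For $Z\subseteq Y$, put $a_Z=\bigvee_{\tau\in Z}a_\tau\in\mathbb B$. A state $\tau\in Y$ contains $a_Z$ exactly when $\tau\in Z$. Lemma 2.2(1) now gives
$$Z\in W_t\iff a_Z\in\sigma\iff Z\in W_{t'}.\qquad∎$$

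Every $\sigma\in\Sigma$ is the state of an active node. Otherwise some condition would consist entirely of nodes with state $\sigma$. By Lemma 2.2(3), it would force $H=\sigma\in V$.

We may therefore define $W_\sigma=W_t$, where $t$ is any active node with state $\sigma$. In particular, $|\Sigma|=\kappa$. For each $\sigma$, fix $Y_\sigma\in W_\sigma$ and pairwise disjoint $a^\sigma_\tau\in\tau$, for $\tau\in Y_\sigma$.

Make $T^*=\Sigma^{<\omega}$ into a tree of ultrafilters, identifying the successors of each node with $\Sigma$. At a node with last entry $\sigma$, use $W_\sigma$. At the root, use any one of these ultrafilters.

### 2.3. Proof of Theorem A

Since $H\notin V$, the sequence $\langle\sigma_{t_n}\rangle$ is not eventually constant. Delete consecutive repetitions to obtain $\vec\tau=\langle\tau_k:k<\omega\rangle$.

**Claim 1.** *The sequence $\vec\tau$ is $V$-generic for $\mathbb P(T^*)$.*

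Let $\langle A_u:u\in T^*\rangle\in V$ be a system of large subsets of $\Sigma$. For $t\in T$, let $u(t)$ be the sequence of states along the path to $t$, with consecutive repetitions deleted. Put
$$B_t=\begin{cases}\{s\in\mathrm{Succ}(t):\sigma_s=\sigma_t\}&\text{if $t$ is idle},\\ \{s\in\mathrm{Succ}(t):\sigma_s\in A_{u(t)}\}&\text{if $t$ is active}.\end{cases}$$
Then $B_t\in U_t$. In the active case this uses $W_t=W_{\sigma_t}$.

For all large $n$, we have $t_{n+1}\in B_{t_n}$. So whenever the state changes at a sufficiently late step $n$, the node $t_n$ is active and the new state lies in $A_{u(t_n)}$. Lemma 2.1 proves the claim.

**Claim 2.** *$V[H]=V[\vec\tau]$.*

Lemma 2.2(3) gives $H\in V[\vec\tau]$.

For the converse, Claim 1 gives $\tau_{k+1}\in Y_{\tau_k}$ for all large $k$. Put $b_s=a^{\sigma_t}_{\sigma_s}$ if $s\in\mathrm{Succ}(t)$ and $\sigma_s\in Y_{\sigma_t}$, and put $b_s=1$ otherwise. By Lemma 2.2(2), $a^{\tau_k}_{\tau_{k+1}}\in H$ for all large $k$.

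Thus, for large $k$, the state $\tau_{k+1}$ is the unique $\tau\in Y_{\tau_k}$ with $a^{\tau_k}_\tau\in H$. This computes $\vec\tau$ in $V[H]$ from a finite initial segment, and proves the claim.

**The isomorphism.** We use the following standard fact [Gr, §3.5]. If $H\subseteq\mathbb B$ and $K\subseteq\mathbb C$ are generic for complete Boolean algebras and $V[H]=V[K]$, then there are $b\in H$ and $c\in K$ such that $\mathbb B{\restriction}b\cong\mathbb C{\restriction}c$ in $V$.

The two claims hold for every $G$. Hence there are densely many $b\in\mathbb B$ such that $\mathbb B{\restriction}b\cong\mathrm{RO}(\mathbb P(S))$ for some $S\in\mathbb P(T^*)$.

Take a maximal antichain of such elements. It has size at most $\kappa$. By splitting one of its trees into the cones above the successors of the stem, we may assume its size is exactly $\kappa$. Thus
$$\mathbb B\cong\prod_{i<\kappa}\mathrm{RO}(\mathbb P(S_i)).$$
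Place disjoint copies of the $S_i$ immediately above a new root, and give that root a copy of any $U_t$. The resulting forcing $\mathbb Q$ has this product as its Boolean completion, and its ultrafilters are as required.

Finally, suppose $V\ne M=V[G\cap\mathbb B_0]$, where $\mathbb B_0$ may have atoms. Let $b$ be the complement of the join of its atoms, so that $b\in G$. Then
$$(\mathbb B_0{\restriction}b)\times(\mathrm{RO}(\mathbb P){\restriction}{-b})$$
is an atomless complete subalgebra that gives the same model $M$. This proves the last assertion of Theorem A. ∎

## 3. Magidor–Radin forcing of arbitrary length

### 3.1. The forcing

Let $\vec U=\langle U(\alpha,\eta):\alpha\le\kappa,\ \eta<o(\alpha)\rangle$ be a coherent sequence of normal measures. Thus, in the ultrapower by $U(\alpha,\eta)$, the measures that the image of $\vec U$ places on $\alpha$ are exactly $\langle U(\alpha,\zeta):\zeta<\eta\rangle$.

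Put $F_\alpha=\bigcap_{\eta<o(\alpha)}U(\alpha,\eta)$ if $o(\alpha)>0$, and $F_\alpha=\{\emptyset\}$ otherwise. A set is *positive at $\alpha$* if it belongs to some $U(\alpha,\eta)$.

For $\gamma\le\kappa$, let $\mathbb R_\gamma$ consist of the sequences
$$p=\langle(\alpha_1,B_1),\dots,(\alpha_n,B_n)\rangle$$
with $\alpha_1<\dots<\alpha_n=\gamma$, with $B_i\in F_{\alpha_i}$, and with $B_i\cap(\alpha_{i-1}+1)=\emptyset$ for $i>1$.

We put $q\le p$ if every $\alpha_i$ occurs in $q$ and the following holds for each pair $(\beta,B)$ of $q$. If $i$ is least with $\beta\le\alpha_i$, then $B\subseteq B_i$ and $\beta\in B_i\cup\{\alpha_i\}$.

Magidor–Radin forcing is $\mathbb R_\kappa$. A *lower part* is an element $s$ of some $\mathbb R_\gamma$ with $\gamma<\kappa$, and we write $\mathrm{top}(s)=\gamma$. For $B\in F_\kappa$, let
$$\langle s,B\rangle=s^\frown(\kappa,\,B\setminus(\mathrm{top}(s)+1)).$$
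For each $\xi<\kappa$, there are fewer than $\kappa$ lower parts with top at most $\xi$.

Let $G$ be generic, and let $C$ be the set of ordinals below $\kappa$ that occur in its conditions. For $\gamma\in C$, put $G_\gamma=\{s\in\mathbb R_\gamma:\langle s,\kappa\rangle\in G\}$, and put $G_\kappa=G$. We use these standard facts [Gi, §5; BG2, §2].

- **(R1)** $C$ is club in $\kappa$. A condition lies in $G$ exactly when its ordinals below $\kappa$ lie in $C$ and its sets cover the rest of $C$.
- **(R2)** For $\gamma\in C$, the filter $G_\gamma$ is $V$-generic for $\mathbb R_\gamma$, and $V[G_\gamma]=V[C\cap\gamma]$. Limit points of $C$ have positive order.
- **(R3)** If $B\in F_\kappa$, then $C\setminus B$ is bounded in $\kappa$. If $\beta\in C\cup\{\kappa\}$ and $X$ is positive at $\beta$, then $C\cap X$ is unbounded in $\beta$.
- **(R4)** (Prikry property.) Any statement can be decided by shrinking the sets of a given condition.

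We also need an elementary observation.

- **(R5)** Let $t\in G_\alpha$, and let $\gamma\in C\cap\alpha$ be at least as large as every ordinal of $t$ other than $\alpha$. Then $t$ has an extension $s^\frown(\alpha,B)\in G_\alpha$ with $s\in G_\gamma$.

To see this, extend $t$ within $G_\alpha$ so that it mentions $\gamma$, and let $s$ be the part of this extension up to $\gamma$. Let $B$ be the last set of $t$ with $\gamma+1$ removed.

### 3.2. The intermediate model computes the states

Fix a complete subalgebra $\mathbb B\subseteq\mathrm{RO}(\mathbb R_\kappa)$. Again $G$ is an arbitrary generic filter and $H=G\cap\mathbb B$.

For a lower part $s$, define in $V$ the filter
$$\sigma(s)=\{b\in\mathbb B:\langle s,B\rangle\le b\text{ for some }B\in F_\kappa\}.$$
It grows when $s$ is strengthened. The *state* at $\gamma\in C$ is
$$\sigma_\gamma=\bigcup_{s\in G_\gamma}\sigma(s)\in V[G_\gamma].$$

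**Lemma 3.1.** *Each $\sigma_\gamma$ is an ultrafilter on $\mathbb B$. Moreover, $b\in H$ if and only if $b\in\sigma_\gamma$ for all large $\gamma\in C$.*

*Proof.* The set $\sigma_\gamma$ is a directed union of proper filters. By (R4), for each $b$ there are densely many $s\in\mathbb R_\gamma$ such that $\sigma(s)$ contains $b$ or $-b$. So $\sigma_\gamma$ is an ultrafilter.

If $p\in G$ and $p\le b$, then (R5) gives $b\in\sigma_\gamma$ for all large $\gamma$. For the converse, apply this to $-b$. ∎

Call lower parts $s,t$ *separated* if some $b\in\sigma(s)$ has $-b\in\sigma(t)$. For each separated pair, fix such an element $b_{s,t}$ in $V$.

Let $\mathcal T_\xi$ consist of all $b_{s,t}$ and $-b_{s,t}$ with $\mathrm{top}(s),\mathrm{top}(t)\le\xi$. Then $|\mathcal T_\xi|<\kappa$. We can therefore choose $Z_\xi\in F_\kappa$ such that
$$\langle s,Z_\xi\rangle\le b\quad\text{whenever }\mathrm{top}(s)\le\xi\text{ and }b\in\sigma(s)\cap\mathcal T_\xi.$$
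Let $B^*\in F_\kappa$ be the diagonal intersection of the sets $Z_\xi$.

In $V[H]$, define
$$E_\xi=\bigcup\{\sigma(s):\mathrm{top}(s)\le\xi\text{ and }\sigma(s)\cap\mathcal T_\xi\subseteq H\}\qquad(\xi<\kappa),$$
$$D=\{\alpha<\kappa:\text{for no }\xi<\alpha\text{ is }E\text{ constant on }[\xi,\alpha]\}.$$
These definitions use only $H$ and fixed parameters from $V$. The set $D$ is closed in $\kappa$.

Call $\alpha\in C$ a *jump* if there is no $\gamma\in C\cap\alpha$ such that $\beta\mapsto\sigma_\beta$ is constant on $C\cap[\gamma,\alpha]$. Whether $\alpha$ is a jump depends only on $G_\alpha$.

**Lemma 3.2.** *Suppose $\gamma_0\in C$ and $C\setminus(\gamma_0+1)\subseteq B^*$. Then*
$$E_\xi=\sigma_{\max(C\cap(\xi+1))}\qquad\text{for }\gamma_0\le\xi<\kappa.$$
*Consequently, $D\setminus(\gamma_0+1)$ is the set of jumps above $\gamma_0$. In particular, it is contained in $C$.*

*Proof.* Let $\gamma=\max(C\cap(\xi+1))$. Every point of $C$ above $\gamma$ exceeds $\xi$, and so lies in $Z_\xi$. By (R1), $\langle t,Z_\xi\rangle\in G$ for all $t\in G_\gamma$. Hence
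$$\sigma(t)\cap\mathcal T_\xi\subseteq H\qquad\text{for all }t\in G_\gamma.\tag{1}$$
This gives $\sigma_\gamma\subseteq E_\xi$.

Conversely, suppose $\mathrm{top}(s)\le\xi$ and $\sigma(s)\cap\mathcal T_\xi\subseteq H$. If $\sigma(s)\not\subseteq\sigma_\gamma$, then $s$ is separated from some $t\in G_\gamma$, because $\sigma_\gamma$ is an ultrafilter. Then $b_{s,t}\in H$ by the assumption on $s$, while $-b_{s,t}\in H$ by (1). This contradiction shows $E_\xi\subseteq\sigma_\gamma$.

Now let $\alpha>\gamma_0$. If $\alpha\notin C$, then $E$ is constant on $[\max(C\cap\alpha),\alpha]$, so $\alpha\notin D$. If $\alpha\in C$, the formula for $E$ shows that $\alpha\in D$ exactly when $\alpha$ is a jump. ∎

### 3.3. Separation

It remains to recover the states from the positions of the jumps. The next lemma describes the generic club up to its first entry into a positive set.

**Lemma 3.3.** *Let $X\subseteq\kappa\setminus(\rho+1)$ be positive at $\kappa$. Let $\langle B_\alpha:\alpha\in X\rangle\in V$ with $B_\alpha\in F_\alpha$. There is $B\in F_\kappa$ such that, for every generic club $C$ with $C\setminus(\rho+1)\subseteq B$, the ordinal $\alpha=\min(C\cap X)$ satisfies $C\cap(\rho,\alpha)\subseteq B_\alpha$.*

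*Proof.* Let $\eta$ be least with $X\in U(\kappa,\eta)$. Let $A\subseteq\kappa$ be the set represented by $\alpha\mapsto B_\alpha$ in the ultrapower by $U(\kappa,\eta)$. Normality, coherence and the minimality of $\eta$ give:

- $A\setminus X\in U(\kappa,\zeta)$ for every $\zeta<\eta$;
- $X_1=\{\alpha\in X:B_\alpha=A\cap\alpha\}\in U(\kappa,\eta)$;
- $Y=\{\beta<\kappa:X\cap\beta\text{ is positive at }\beta\}\in U(\kappa,\zeta)$ whenever $\eta<\zeta<o(\kappa)$.

Hence $B=(A\setminus X)\cup X_1\cup Y$ belongs to $F_\kappa$.

Let $C$ be as in the statement. By (R3), $\alpha=\min(C\cap X)$ exists. Also by (R3), no point of $C\cap(\rho,\alpha]$ lies in $Y$. Therefore $\alpha\in X_1$ and $C\cap(\rho,\alpha)\subseteq A\cap\alpha=B_\alpha$. ∎

Call $t\in\mathbb R_\alpha$ a *jump condition* if it forces, in $\mathbb R_\alpha$, that $\alpha$ is a jump.

For lower parts $s,s'$, let $X(s,s')\in V$ be the set of all $\alpha<\kappa$ above both tops for which there are separated jump conditions of the forms
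$$s^\frown(\alpha,B_\alpha)\qquad\text{and}\qquad s'^\frown(\alpha,B'_\alpha).$$

**Lemma 3.4 (separation).** *If $X=X(s,s')$ is positive at $\kappa$, then $s$ and $s'$ are separated.*

*Proof.* For each $\alpha\in X$, fix witnesses $B_\alpha,B'_\alpha$ and an element $b_\alpha$ such that
$$b_\alpha\in\sigma(s^\frown(\alpha,B_\alpha)),\qquad -b_\alpha\in\sigma(s'^\frown(\alpha,B'_\alpha)).$$
Consider the statement

> $D\cap X\ne\emptyset$, and $b_\alpha\in E_\alpha$ for $\alpha=\min(D\cap X)$.

It mentions only $H$ and parameters from $V$, so its Boolean value $a$ belongs to $\mathbb B$.

Apply Lemma 3.3 to $\rho=\mathrm{top}(s)$ and the sets $B_\alpha$, obtaining $B$. Let $G$ be any generic filter containing $\langle s,B\cap B^*\rangle$, and let $\alpha=\min(C\cap X)$. By (R1), $s^\frown(\alpha,B_\alpha)\in G_\alpha$. Thus $\alpha$ is a jump and $b_\alpha\in\sigma_\alpha$.

Lemma 3.2 applies with $\gamma_0=\mathrm{top}(s)$. It gives $\alpha=\min(D\cap X)$ and $E_\alpha=\sigma_\alpha$. So the statement holds. Since $G$ was arbitrary, $a\in\sigma(s)$.

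The same argument, with $s'$ and the sets $B'_\alpha$, gives a condition $\langle s',B'\cap B^*\rangle$. For $\alpha=\min(D\cap X)$, this condition forces that $E_\alpha$ is an ultrafilter containing $-b_\alpha$. Hence $-a\in\sigma(s')$. ∎

Define
$$B^{**}=\kappa\setminus\bigcup\{X(s,s'):s,s'\text{ are not separated}\}.$$
By Lemma 3.4, each set in this union has its complement in $F_\kappa$. Each $X(s,s')$ lies above the tops of $s$ and $s'$, and fewer than $\kappa$ pairs have tops below any given $\xi<\kappa$. So $B^{**}\in F_\kappa$, by $\kappa$-completeness and normality.

### 3.4. Proof of Theorem B

We argue by induction on $\kappa$. Write $M=V[H]$ as above. By (R3), choose $\gamma_0\in C$ with
$$C\setminus(\gamma_0+1)\subseteq B^*\cap B^{**}.$$
Put $D_1=D\setminus(\gamma_0+1)$. This is a closed subset of $C$, and it belongs to $M$.

**Claim.** *Let $\alpha\in D_1$ and $b\in\mathbb B$. Then $b\in E_\alpha$ if and only if the following holds for cofinally many $\xi<\alpha$:*

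> $(*)_{b,\xi}$ There is a jump condition $t=s^\frown(\alpha,B)$ with $\sigma(s)\subseteq E_\xi$ and $b\in\sigma(t)$.

Suppose $b\in E_\alpha=\sigma_\alpha$. Since $\alpha$ is a jump, there is a jump condition $t_0\in G_\alpha$ with $b\in\sigma(t_0)$.

Let $\xi\in[\gamma_0,\alpha)$ be at least as large as all ordinals of $t_0$ other than $\alpha$, and put $\gamma=\max(C\cap(\xi+1))$. By (R5), $t_0$ has an extension $s^\frown(\alpha,B)$ with $s\in G_\gamma$. Then $\sigma(s)\subseteq\sigma_\gamma=E_\xi$. So $(*)_{b,\xi}$ holds for *all* sufficiently large $\xi<\alpha$.

Now suppose $b\notin E_\alpha$. By what we just proved, $(*)_{-b,\xi}$ holds for all sufficiently large $\xi\in[\gamma_0,\alpha)$. Suppose $(*)_{b,\xi}$ also held for one such $\xi$. Let $s,s'$ be the lower parts in the two witnesses.

Both $\sigma(s)$ and $\sigma(s')$ lie in the ultrafilter $E_\xi$, so $s$ and $s'$ are not separated. But the two witnesses show that $\alpha\in X(s,s')$. This contradicts $\alpha\in B^{**}$, and proves the claim.

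We can now compute $\langle E_\alpha:\gamma_0\le\alpha<\kappa\rangle$ by recursion from $E_{\gamma_0}$, $D_1$ and parameters in $V$:

- if $\alpha>\gamma_0$ and $\alpha\notin D_1$, then $E_\alpha$ is the eventual value of $E_\xi$ for $\xi<\alpha$;
- if $\alpha\in D_1$, then $E_\alpha$ is given by the claim.

By Lemmas 3.1 and 3.2, this sequence determines $H$. Since $E_{\gamma_0}$ and $D_1$ belong to $M$, we conclude that
$$M=V[E_{\gamma_0},D_1].$$

The set $E_{\gamma_0}=\sigma_{\gamma_0}$ is a subset of $\mathbb B$ that lies in $V[C\cap\gamma_0]$. If $C\cap\gamma_0$ is finite, then $M=V[D_1]$.

Otherwise, let $\delta\le\gamma_0$ be the largest limit point of $C$ not exceeding $\gamma_0$. Then $V[C\cap\gamma_0]=V[G_\delta]$. The induction hypothesis for $\mathbb R_\delta$ gives $D_0\subseteq C\cap\delta$, closed in $\delta$, with $V[E_{\gamma_0}]=V[D_0]$. The closed set $D_0\cup\{\delta\}\cup D_1\subseteq C$ generates $M$. ∎

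## 4. Measure sequences: proof of Proposition C

Let $j:V\to N$ witness that $\kappa$ is $(\kappa+2)$-strong, and put
$$U=\{X\subseteq\kappa:\kappa\in j(X)\},\qquad W=\{X\subseteq V_\kappa:\langle\kappa,U\rangle\in j(X)\}.$$
Consider Radin forcing for $\langle\kappa,U,W\rangle$ [Gi, §5.1]. Below a suitable condition, it has a dense subset defined as in §3.1, with the following *points* in place of ordinals:

- ordinals $\alpha<\kappa$, which carry the empty set;
- pairs $\langle\alpha,U'\rangle$, where $U'$ is a normal measure on $\alpha<\kappa$, which carry a set of ordinals in $U'$.

At the top, $\kappa$ carries a set $B$ of points with $B\cap\kappa\in U$ and $B\in W$. The forcing factors at every point of a condition and adds no reals.

The generic sequence of points has length $\omega^2$. Let $C$ be its club of underlying ordinals, and let $v_n=\langle\alpha_n,U_n\rangle$, for $n<\omega$, list its pairs. Put
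$$M_0=V[\langle\alpha_n:n<\omega\rangle],\qquad M_1=V[\langle v_n:n<\omega\rangle].$$

**(i) Every $S\subseteq C$ in $M_1$ is almost contained in $\{\alpha_n:n<\omega\}$.**

Choose a name $\dot S$ whose value depends only on $\langle v_n\rangle$, and choose $p\in G$ forcing $\dot S\subseteq\dot C$. Suppose $x\in S$ is not one of the $\alpha_n$ and is not mentioned in $p$. Take $q\le p$ in $G$ that mentions $x$ and forces $x\in\dot S$. Delete $x$ from $q$ to obtain $q'\le p$.

Deleting $x$ is an isomorphism between the cones below $q$ and $q'$, and it preserves $\langle v_n\rangle$. Hence $q'$ forces both $x\in\dot S$ and $x\notin\dot C$, a contradiction.

**(ii) $M_0$ contains no infinite subset of $\{v_n:n<\omega\}$.**

First, the map $\langle\alpha,U'\rangle\mapsto\alpha$ is not injective on any set in $W$. Otherwise $U=j(g)(\kappa)$ for some function $g$. Then, for every $X\subseteq\kappa$,
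$$X\in U\iff\{\alpha:X\cap\alpha\in g(\alpha)\}\in U.$$
This says that $U=[g]_U\in\mathrm{Ult}(V,U)$, which is impossible.

Suppose (ii) fails. Since no reals are added, some $p$ forces $\dot S=\{\dot v_n:n\in I\}$, where $I\in V$ is infinite and the value of $\dot S$ depends only on $\langle\alpha_n\rangle$. Extend $p$ so that the number $n$ of pairs it mentions belongs to $I$. Let $B$ be its top set.

For $W$-almost all $\langle\alpha,U'\rangle\in B$, we have $B\cap\alpha\in U'$. So there are distinct pairs $v,v'\in B$, with the same first coordinate $\alpha$, each of which can be added to $p$.

The two extensions force $\dot v_n=v$ and $\dot v_n=v'$ respectively, and they have the same factor above $\alpha$. Force with the product of their two lower factors and this common upper factor. We obtain two generic filters containing $p$ with the same sequence $\langle\alpha_m\rangle$ but different values of $\dot S$. This contradiction proves (ii).

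**Conclusion.** By (i) and (ii), every subsequence of the generic sequence of points that lies in $M_0$ is finite. Since $M_0\ne V$, no such subsequence generates $M_0$.

By (i), and because no reals are added, every subset of $C$ that lies in $M_1$ already lies in $M_0$. By (ii), $M_0\ne M_1$. So no subset of $C$ generates $M_1$. ∎

## References

- [Ba] J. Baumgartner, *Ultrafilters on ω*, J. Symbolic Logic 60 (1995).
- [Be] T. Benhamou, *Prikry forcing and tree Prikry forcing of various filters*, Arch. Math. Logic 58 (2019).
- [BG0] T. Benhamou and M. Gitik, *Sets in Prikry and Magidor generic extensions*, Ann. Pure Appl. Logic 172 (2021), 102926; arXiv:2009.12774.
- [BG1] T. Benhamou and M. Gitik, *Intermediate models of Magidor–Radin forcing. I*, Israel J. Math. (2022); arXiv:2009.12775.
- [BG2] T. Benhamou and M. Gitik, *Intermediate models of Magidor–Radin forcing, Part II*, Ann. Pure Appl. Logic 173 (2022), 103107.
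- [BGH] T. Benhamou, M. Gitik and Y. Hayut, *The variety of projections of a tree Prikry forcing*, J. Math. Log. (2024).
- [BGo] T. Benhamou and G. Goldberg, *On Cohen generic sets in supercompact Prikry extensions*, arXiv:2611.30821.
- [BTW] T. Benhamou, S. Thei and B.-Z. Weltsch, *On the intermediate models of strongly compact Prikry forcing*, arXiv:2605.09161.
- [FH] G. Fuchs and J. D. Hamkins, *Boolean ultrapowers, the Bukovský–Dehornoy phenomenon, and iterated ultrapowers*, preprint, 2017.
- [Gi] M. Gitik, *Prikry-type forcings*, in Handbook of Set Theory, Springer, 2010, 1351–1447.
- [GKK] M. Gitik, V. Kanovei and P. Koepke, *Intermediate models of Prikry generic extensions*, preprint, 2010.
- [Gr] S. Grigorieff, *Intermediate submodels and generic extensions in set theory*, Ann. of Math. 101 (1975), 447–490.
- [Je] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
- [KRS] P. Koepke, K. Räsch and P. Schlicht, *A minimal Prikry-type forcing for singularizing a measurable cardinal*, J. Symbolic Logic 78 (2013), 85–100.
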